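# Persistence of spectral gaps for fermions with Sachdev–Ye–Kitaev interactions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $N$ fermionic modes with a gapped quadratic Hamiltonian, perturbed by a Gaussian all-to-all interaction of Sachdev–Ye–Kitaev (SYK) type. We prove that the gap survives, with high probability, up to an interaction strength that does not depend on $N$. In particular, the two coupled SYK models of Maldacena and Qi are gapped when the coupling between them is strong enough, and their gap converges to the mass given by the Schwinger–Dyson equations. The interaction is not summable, so the known stability theorems do not apply. The proof uses a convergent fermionic tree expansion in which the determinant bound is replaced by a bound on matrices of anticommuting operators.

## 1. Introduction

We are interested in fermionic Hamiltonians $H=H_0+\lambda V$ in which $H_0$ is quadratic and gapped, while $V$ couples every group of $q$ fermions with a random amplitude. Throughout, $q\ge4$ is a fixed even integer. The general setting is described in Section 2. We begin with its best known instance, the coupled SYK models of Maldacena and Qi [1]:

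$$
H=\frac i2\sum_{j=1}^N\gamma_{1j}\gamma_{2j}+\frac{\lambda\, i^{q/2}}{N^{(q-1)/2}}\sum_{j_1<\dots<j_q}J_{j_1\dots j_q}\Big(\gamma_{1j_1}\cdots\gamma_{1j_q}+(-1)^{q/2}\gamma_{2j_1}\cdots\gamma_{2j_q}\Big).\tag{1}
$$

The $\gamma$'s are Majorana operators and the $J$'s are independent standard Gaussians. We list eigenvalues with multiplicity, $E_0\le E_1\le\cdots$, and write $\operatorname{gap}(H)=E_1-E_0$. At $\lambda=0$ the gap is $1$.

**Theorem 1.** *There are $\lambda_0>0$ and $K<\infty$, depending only on $q$, such that the Hamiltonian (1) has the following properties.*

1. *For large $N$, with probability at least $1-KN^{-1/3}$,*
$$\operatorname{gap}(H)\ge 1-K|\lambda|-KN^{-1/3}\log N\qquad\text{for all }\lambda\in[-\lambda_0,\lambda_0].$$
2. *For each such $\lambda$, the gap converges in probability, as $N\to\infty$, to the mass $E_*(\lambda)=1+4\lambda^2/q!+O(\lambda^4)$ of the zero-temperature Schwinger–Dyson solution.*

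The first statement also holds when one SYK term is added to a general gapped quadratic Hamiltonian (Section 2.7). It holds along the whole path from $0$ to $\lambda$, so the adiabatic algorithm [2] prepares the ground state in polynomial time.

Up to normalization, $\lambda$ is the ratio $\mathcal J/\mu$ of [1]. A gap is expected for every $\mu>0$, and the interpretation as a traversable wormhole concerns small $\mu/\mathcal J$. We do not reach that regime.

The gap of (1) was derived in [1] from the large-$N$ saddle point and studied numerically in [3]. To our knowledge, no lower bound independent of $N$ had been proved for any fixed $\lambda\ne0$. Two lines of rigorous work come closest.

The first is the stability theory of gapped systems. For free fermions, stability was proved by Hastings [4] and by De Roeck and Salmhofer [5]; see also [6, 7] for frustration-free and long-range models. These results require that the interaction terms containing a given site have a small sum of norms. In (1) this sum is of order $|\lambda|N^{(q-1)/2}$. The non-summable case is singled out as poorly understood in [8].

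The second is the mathematical theory of the SYK model [9]. It includes:

1. the density of states [10] and the agreement of annealed and quenched free energies [11];
2. zero-free regions and the limiting free energy at high temperature [12, 13];
3. the free energy and spectral edge of the single SYK model [14].

Limits taken at fixed temperature cannot decide whether there is a gap, because one additional low-lying state changes $\log Z$ only by a bounded amount.

Our starting point is the idea of [5]. In a tree expansion, only the lines of a spanning tree are summed, and all other lines stay inside a determinant with a Gram-type bound. Such an expansion converges uniformly in the temperature, and the resulting decay in imaginary time gives a gap.

This cannot be applied as it stands. Averaging over $J$ makes the interaction summable over the fermions, but nonlocal in time, and its usual norm is of order $\lambda^2\beta$. To detect a gap we need $\beta\gg\log N$. The new step is to arrange the fields in a matrix indexed by time and flavor, and to bound the operator norm of this matrix (Appendix A). The Pauli principle then removes the factor $\beta$.

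Several other ingredients are borrowed. Grassmann variables are realized as bounded operators, as in [15]. Zeros are excluded by a second moment, as in [16, 12]. Low orders are controlled by the familiar $1/N$ counting of SYK diagrams [9].

Section 2 contains the results. Section 3 proves analyticity in $\lambda$, and Section 4 proves exponential decay and identifies the limit of the gap.

## 2. Setup and main result

The letter $K$ denotes constants that depend only on $q$ and may change from line to line. We always assume that $N$ is large, depending only on $q$.

### 2.1. The Clifford algebra

Let $\gamma_{aj}$ be self-adjoint operators on $\mathbb C^{2^N}$ with $\{\gamma_{aj},\gamma_{bj'}\}=2\delta_{ab}\delta_{jj'}$. We call $a\in\{1,2\}$ the *species* and $j\in\{1,\dots,N\}$ the *flavor*.

For a polynomial $F$ in Grassmann variables $\psi_{aj}$, let $\operatorname{Op}(F)$ be obtained by replacing each product of distinct $\psi$'s by the same product of $\gamma$'s. The sum $\|F\|_1$ of the moduli of the coefficients is submultiplicative and dominates $\|\operatorname{Op}(F)\|$.

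### 2.2. The Hamiltonian

We take $H=H_0+\lambda V$ with $V=\operatorname{Op}(\mathcal V)$ and

$$
H_0=\frac i2\sum_{j}m_j\gamma_{1j}\gamma_{2j},\qquad
\mathcal V(\psi)=\frac{i^{q/2}}{N^{(q-1)/2}}\sum_{\mathbf j\in\{1,\dots,N\}^q}\ \sum_{\mathbf a\in\{1,2\}^q}J^{\mathbf a}_{\mathbf j}\,\psi_{a_1j_1}\cdots\psi_{a_qj_q}.
$$

The masses satisfy $1\le m_j\le N$. The real vectors $(J^{\mathbf a}_{\mathbf j})_{\mathbf a}$ are centered Gaussian, independent for different $\mathbf j$, with a common covariance $\kappa_{\mathbf{ab}}$ satisfying $|\kappa_{\mathbf{ab}}|\le1$. Then

$$
\mathbb E\,\mathcal V(\psi)\mathcal V(\psi')=N\,\xi\Big(\frac1N\sum_j\psi_{\cdot j}\psi'_{\cdot j}\Big),\qquad \xi(G)=\sum_{\mathbf a,\mathbf b}\kappa_{\mathbf{ab}}\prod_{l=1}^qG_{a_lb_l}.\tag{2}
$$

### 2.3. The transfer operator

We work in discrete imaginary time with step $\varepsilon=N^{-q-4}$. For complex $\lambda$ and integer $\beta\ge1$, put

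$$
T=e^{-\varepsilon H_0/2}\operatorname{Op}\big(e^{-\varepsilon\lambda\mathcal V}\big)e^{-\varepsilon H_0/2},\qquad Z_\beta(\lambda)=\operatorname{tr}T^{\beta/\varepsilon},\qquad \mathcal Z_\beta(\lambda)=\frac{Z_\beta(\lambda)}{Z_\beta(0)}.
$$

For real $\lambda$ the operator $T$ is self-adjoint. Hence $Z_\beta$ is a polynomial in $\lambda$ with real coefficients.

**Lemma 2.** *With probability at least $1-K/N$, for all $\lambda\in[-1,1]$ we have $T=e^{-\varepsilon H'}$ with $H'$ self-adjoint and $\|H'-H\|\le K/N$.*

*Proof.* Let $L=N^{(q+3)/2}$. Since $\mathbb E\|\mathcal V\|_1\le KL/N$, we have $\|\mathcal V\|_1\le L$ with the stated probability. Also $\|H_0\|\le L$. Thus $\|T-1+\varepsilon H\|\le K\varepsilon^2L^2$. Take the logarithm and use $\varepsilon L^2=1/N$. ∎

### 2.4. Analyticity and exponential decay

**Theorem 3.** *There is $r>0$, depending only on $q$, such that for each integer $1\le\beta\le4N^{1/3}$ the following holds with probability at least $1-K\beta^2/N$. The polynomial $\mathcal Z_\beta$ has no zeros in the disc $|\lambda|\le r$, and $|\log\mathcal Z_\beta|\le KN\beta$ there.*

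The quantity whose decay we prove is

$$F_\beta(\lambda)=2\log Z_\beta(\lambda)-\log Z_{2\beta}(\lambda).$$

For real $\lambda$ it is the second Rényi entropy of the Gibbs state of $H'$. In the free case,

$$
F_\beta(0)=\sum_j\big[2\log(1+e^{-\beta m_j})-\log(1+e^{-2\beta m_j})\big]\le2Ne^{-\beta}.\tag{3}
$$

**Theorem 4.** *There is $\lambda_0>0$, depending only on $q$, such that for $\beta=\lceil N^{1/3}\rceil$, with probability at least $1-KN^{-1/3}$,*

$$|F_\beta(\lambda)|\le N^3e^{-(1-K|\lambda|)\beta}\qquad\text{for all }|\lambda|\le\lambda_0 .$$

### 2.5. Persistence of the gap

**Theorem 5.** *With probability at least $1-KN^{-1/3}$,*

$$\operatorname{gap}(H)\ge1-K|\lambda|-KN^{-1/3}\log N\qquad\text{for all }\lambda\in[-\lambda_0,\lambda_0].$$

We decrease $\lambda_0$ so that $K\lambda_0\le1/2$. In particular, the ground state is unique. The proof needs one elementary observation.

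**Lemma 6.** *Let $\Phi(\beta)=\sum_{n\ge1}e^{-\beta(E_n'-E_0')}$, where $E'_n$ are the eigenvalues of $H'$. Then*

$$\log(1+\Phi(\beta))\le F_\beta\le2\log(1+\Phi(\beta)).$$

*Proof.* We have $F_\beta=2\log(1+\Phi(\beta))-\log(1+\Phi(2\beta))$ and $0\le\Phi(2\beta)\le\Phi(\beta)$. ∎

*Proof of Theorem 5.* The number $x=e^{-\beta\operatorname{gap}(H')}$ satisfies $x\le\min(1,\Phi(\beta))$. Therefore $x\le2\log(1+x)\le2F_\beta$, and Theorem 4 gives the bound for $H'$. By Lemma 2 and the min-max principle, the gaps of $H$ and $H'$ differ by at most $K/N$. ∎

### 2.6. The value of the gap

Suppose that all $m_j=1$. Write

$$\mathsf s=\begin{pmatrix}0&i\\-i&0\end{pmatrix},\qquad\hat f(\omega)=\int e^{i\omega t}f(t)\,dt.$$

The zero-temperature Schwinger–Dyson equations for $2\times2$ matrices $G(t)$ and $\Sigma_*(t)$ are

$$
G=C+C*\Sigma_**G,\qquad \Sigma_{*,ab}(t)=\lambda^2\frac{\partial\xi}{\partial G_{ab}}(G(t)),\qquad C(t)=e^{-|t|}(\operatorname{sgn}t+\mathsf s).\tag{4}
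$$

For small complex $\lambda$ they define a contraction on a ball around $C$ in the norm $\sup_te^{0.9|t|}\|G(t)\|$. The solution is analytic in $\lambda$, and $\|\Sigma_*(t)\|\le K|\lambda|^2e^{-2.7|t|}$. Hence

$$\hat G(\omega)^{-1}=\tfrac12(\mathsf s-i\omega)-\hat\Sigma_*(\omega)$$

is analytic for $|\operatorname{Im}\omega|\le3/2$. By Rouché's theorem, its determinant has exactly one zero $\omega_*$ in the disc $D=\{|\omega+i|\le1/4\}$. The *mass* is $E_*(\lambda)=-\operatorname{Im}\omega_*$.

**Theorem 7.** *Let all $m_j=1$, and let $\kappa$ be fixed. After decreasing $\lambda_0$, for each $\lambda\in[-\lambda_0,\lambda_0]$ we have $\operatorname{gap}(H)\to E_*(\lambda)$ in probability.*

### 2.7. Examples

*Coupled SYK models.* Let $J_{\mathbf j}^{1\dots1}=(-1)^{q/2}J_{\mathbf j}^{2\dots2}$ have variance $1/q!$, and let the other components vanish. This gives (1). The first iteration of (4) yields

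$$\Sigma_*(t)=\frac{\lambda^2}{(q-1)!}\,e^{-(q-1)|t|}(\operatorname{sgn}t-\mathsf s)+O(\lambda^4).$$

Hence $E_*=1+4\lambda^2/q!+O(\lambda^4)$, and Theorem 1 follows from Theorems 5 and 7.

*General free fermions.* Let $H_0=\frac14\sum_{x,y}h_{xy}\gamma_x\gamma_y$, where $h$ is any Hermitian antisymmetric $2N\times2N$ matrix with $1\le|h|\le N$. Let $V$ be the SYK Hamiltonian on all $2N$ Majorana operators, which corresponds to $\kappa_{\mathbf{ab}}=\delta_{\mathbf{ab}}/q!$. An orthogonal change of the generators brings $H_0$ to the form of Section 2.2 and preserves the law of $V$. So Theorem 5 applies. This covers, for instance, any lattice band insulator, and the model of Kourkoulou and Maldacena [17].

## 3. Proof of Theorem 3

### 3.1. The functional integral and the tree formula

From now on, times lie in $\varepsilon\mathbb Z$ and $\int dt$ means $\varepsilon\sum_t$. With $\operatorname{sgn}0=0$, let

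$$
C_j(t)=e^{-m_j|t|}(\operatorname{sgn}t+\mathsf s),\qquad C_j^\beta(t)=\sum_{n\in\mathbb Z}(-1)^nC_j(t+n\beta).\tag{5}
$$

This $C_j^\beta$ is the time-ordered two-point function of the free Gibbs state, antisymmetrized at equal times. Indeed, it equals $2e^{-tm_j\mathsf s}(1+e^{-\beta m_j\mathsf s})^{-1}$ for $0<t<\beta$, and $\tanh(\beta m_j\mathsf s/2)$ at $t=0$. By Wick's theorem,

$$
\mathcal Z_\beta(\lambda)=\int d\mu_{C^\beta}(\psi)\,\exp\Big(-\lambda\int_0^\beta\mathcal V(\psi(t))\,dt\Big).\tag{6}
$$

Here $d\mu_{C^\beta}$ is the Grassmann Gaussian integral, whose moments are Pfaffians of the covariance. The Grassmann algebra is finite-dimensional.

Take two replicas $\alpha=1,2$. Write $s=(\alpha,t)$ with $t\in[0,\beta)$, and let $\int ds$ include the sum over $\alpha$. Let $\mathcal C$ equal $C_j^\beta(t-t')$ for equal flavors and replicas, and zero otherwise. By (2),

$$
\mathbb E\,\mathcal Z_\beta(\lambda_1)\mathcal Z_\beta(\lambda_2)=\int d\mu_{\mathcal C}\,e^S,\qquad
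S=\frac N2\iint ds\,ds'\,\lambda_\alpha\lambda_{\alpha'}\,\xi\Big(\frac1N\sum_j\psi_{\cdot j}(s)\psi_{\cdot j}(s')\Big).\tag{7}
$$

Let $L_p$ be the coefficient of $z^p$ in $\log\int d\mu_{\mathcal C}\,e^{zS}$. We use the following form of the tree formula.

**Theorem 8** ([18, 19]). *For any even element $S$,*

$$
L_p=\frac1{p!}\sum_{\mathcal T}\int d\nu_{\mathcal T}(M)\int d\mu_{M\otimes\mathcal C}\prod_{\{v,v'\}\in\mathcal T}\Delta_{vv'}\ \prod_{v=1}^pS(\psi^v).\tag{8}
$$

*The sum runs over trees on $\{1,\dots,p\}$, and $\psi^1,\dots,\psi^p$ are copies of the field. Each $\nu_{\mathcal T}$ is a probability measure on real positive semidefinite $p\times p$ matrices with unit diagonal, and*

$$\Delta_{vv'}=\sum_{x,y}\mathcal C(x,y)\,\frac{\partial}{\partial\psi^{v'}_y}\frac{\partial}{\partial\psi^v_x}.$$

### 3.2. Norms

Let $X=(X_{sj})$ be a matrix of operators on a Hilbert space $\mathcal F$. It acts from $\mathbb C^N\otimes\mathcal F$ to $L^2(ds)\otimes\mathcal F$. Its transpose $X^{\mathsf T}$ has the same entries and acts in the opposite direction. Define

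$$
\|X\|_2=N^{-1/2}\max\big(\|X\|,\|X^{\mathsf T}\|\big),
$$

$$
\|X\|_\infty=N^{-1/2}\max_s\,\max\Big(\Big\|\sum_jX_{sj}X_{sj}^*\Big\|,\Big\|\sum_jX^*_{sj}X_{sj}\Big\|\Big)^{1/2},
$$

and $|X|=\max(\|X\|_2,\|X\|_\infty)$.

By Theorem 14 in Appendix A, the integral $\int d\mu_{M\otimes\mathcal C}$ is a vector state on an algebra of anticommuting operators $\Xi^v_{a,sj}$. Moreover, each matrix $\Xi^v_a$ is a sum of at most $K\log N$ pieces $\Xi^v_{a,n}$, $n\ge0$, with

$$
\|\Xi^v_{a,n}\|_\infty\le K,\qquad\|\Xi^v_{a,n}\|_2\le K\big(2^{-n/2}+\sqrt{\beta/N}\big).\tag{9}
$$

**Lemma 9.** *Let $A^l,B^l,X$ be finitely many matrices whose entries all anticommute. Let $\Pi$ be the operator on $L^2(ds)\otimes\mathcal F$ with kernel*

$$\Pi(s,s')=\prod_l\Big(\frac1N\sum_jA^l_{sj}B^l_{s'j}\Big).$$

*For any index $l_0$, put*

$$b=\|A^{l_0}\|_2\|B^{l_0}\|_2\prod_{l\ne l_0}\|A^l\|_\infty\|B^l\|_\infty.$$

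*Then $\|\Pi\|\le b$ and $\|\Pi X\|_2\le b\|X\|_2$.*

*Furthermore, for any matrix $Y$ and species $a,a'$, the matrix $(\mathcal C_{aa'}Y)_{sj}=\int\mathcal C_{aa',j}(s,s')Y_{s'j}\,ds'$ satisfies $|\mathcal C_{aa'}Y|\le K\|Y\|_2$.*

*Proof.* The factor $l_0$ alone is the kernel of $A^{l_0}(B^{l_0})^{\mathsf T}/N$, which has norm at most $\|A^{l_0}\|_2\|B^{l_0}\|_2$. We add the other factors one at a time. Even elements commute with all entries, so each step has the form

$$\Pi(s,s')\longmapsto\frac1N\sum_jA_{sj}\,\Pi(s,s')\,B_{s'j}.$$

This is $\Pi\otimes1_N$ placed between two operators that are diagonal in $s$. These have norms at most $\|A\|_\infty$ and $\|B\|_\infty$, once each is given a factor $N^{-1/2}$. Hence $\|\Pi\|\le b$. The transposed kernel has the same form up to a sign, and $(\Pi X)^{\mathsf T}=X^{\mathsf T}\Pi^{\mathsf T}$. This gives the bound on $\Pi X$.

For the last statement, insert $e^{-m|t|}=\int_0^\infty me^{-mu}1_{|t|<u}\,du$ in (5). Then

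$$\mathcal C_{aa'}Y=\int_0^\infty \mathcal C^{(u)}\,Y\,\mathsf m_u\,du,\qquad \mathsf m_u=\operatorname{diag}(m_je^{-m_ju}),$$

where $\mathcal C^{(u)}$ is a scalar kernel that does not depend on $j$. Its operator norm and the $L^2$ norms of its rows are at most $K(1+u)\sqrt{u+\varepsilon}$. The first controls $\|\mathcal C^{(u)}Y\|_2$ and the second controls $\|\mathcal C^{(u)}Y\|_\infty$, both in terms of $\|Y\|_2$. Finally, $\|\mathsf m_u\|\le2/(u+1/N)$ for $u\le1$ and $\|\mathsf m_u\|\le e^{-u}$ for $u\ge1$. Since $\varepsilon\le1/N$, the integral over $u$ is bounded by $K$. ∎

### 3.3. Convergence of the averaged expansion

**Lemma 10.** *If $\beta\le4N^{1/3}$ and $|\lambda_1|,|\lambda_2|\le\Lambda$, then $|L_p|\le N\beta\,(K\Lambda^2)^p$ for all $p\ge1$.*

*Proof.* Fix $\mathcal T$ and $M$ in (8), and root the tree at vertex $1$. Each $S(\psi^v)$ is a sum of at most $4^q$ monomials of $\xi$, and each monomial has $2q$ slots occupied by fields. Fix a monomial at every vertex, and a slot for every derivative. There are at most $K^p$ such choices.

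Replace the undifferentiated fields by the operators $\Xi$. It suffices to bound the norm of the resulting operator. Since the fields anticommute, we can reorder them in any fixed way at the cost of an overall sign. We use this to evaluate the term recursively from the leaves.

At a vertex $v\ne1$, one slot is used by the line to the parent. Removing this slot cancels the prefactor $N$ in (7) against one factor $1/N$. What remains has the form $Y^v=\Pi X$ of Lemma 9, with $q-1$ factors in $\Pi$, up to multiplications by $\lambda_\alpha$, $\lambda_{\alpha'}$ and a bounded constant. Each of the $2q-1$ matrices in it is either some $\Xi^v_a$ or the matrix $X^{v'}$ supplied by a child $v'$. The vertex supplies to its parent the matrix $X^v=\mathcal C_{aa'}Y^v$, whose entries are again odd.

Split every $\Xi^v_a$ into its pieces, and group the terms by the largest index $n$ that occurs. There are at most $K(n+1)^{2q}$ terms with a given $n$. In each of them, Lemma 9 allows us to measure a piece with index $n$ in $\|\cdot\|_2$ and all other matrices in $|\cdot|$. By (9), the resulting sum is at most

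$$K\sum_{n\le K\log N}(n+1)^{2q}\big(2^{-n/2}+\sqrt{\beta/N}\big)\le K.$$

If no $\Xi^v_a$ remains, no splitting is needed. In either case,

$$|X^v|\le K\Lambda^2\prod_{v'\text{ child of }v}|X^{v'}|.$$

At the root we obtain $N\iint\lambda_\alpha\lambda_{\alpha'}\Pi(s,s')\,ds\,ds'$, up to a bounded constant, with $q$ factors in $\Pi$. Its norm is at most $2\beta N\Lambda^2\|\Pi\|$, and $\|\Pi\|$ is estimated in the same way.

Each term is thus bounded by $N\beta(K\Lambda^2)^p$. There are $p^{p-2}\le e^pp!$ trees, and the lemma follows. ∎

For small $\Lambda$, the series $\sum_p z^pL_p$ therefore converges on $|z|\le1$. By the identity theorem, (7) equals $\exp\sum_pL_p$. Taking $\lambda_2=0$ shows that $A(\lambda)=\mathbb E\mathcal Z_\beta(\lambda)$ has no zeros in a fixed disc, where $|\log A|\le KN\beta$.

### 3.4. The second moment

For low orders we use ordinary Feynman graphs. A *vertex* is a factor $\mathcal V$, with $q$ legs. The average over $J$ joins the vertices in pairs, called *double vertices*. It also joins corresponding legs of the two vertices into $q$ *strands*, along which the flavor is constant. A *graph* is a pairing of all legs by *lines*, which carry the covariance. Strands and lines form closed *loops*, each with one free flavor.

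Let $\mathcal B$ be the bipartite multigraph whose nodes are the double vertices and the loops, and whose edges are the strands. For a connected graph with $p$ double vertices and $\ell$ loops, the cycle rank of $\mathcal B$ is $k=qp-p-\ell+1$. The graph therefore carries the weight

$$N^{p(1-q)+\ell}=N^{1-k}.$$

Lemma 16 in Appendix B gives two facts:

- There are at most $p!\,K^p(qp)^k$ connected graphs with given $p$ and $k$.
- If taking the double vertices apart leaves $c\ge2$ components, then $k\ge c$.

*Proof of Theorem 3.* Put $\lambda_1=\lambda$ and $\lambda_2=\bar\lambda$, and consider

$$\delta(\lambda)=\log\mathbb E|\mathcal Z_\beta(\lambda)|^2-2\log|A(\lambda)|=\sum_p\delta_p .$$

The term $\delta_p$ is $1/p!$ times the sum of the connected graphs with $p$ double vertices in which both replicas occur. Lines do not join different replicas, so these graphs have $c\ge2$.

The covariance is bounded by $K$, both pointwise and in $L^1$. Integrating along a spanning forest bounds the time integral by $K^p\beta^c\le K^p\beta^k$. For $qp\beta\le N/2$ we obtain

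$$|\delta_p|\le(K|\lambda|^2)^pN\sum_{k\ge2}\Big(\frac{qp\beta}N\Big)^k\le(K|\lambda|^2)^p\,\frac{\beta^2}N .$$

For larger $p$ we use Lemma 10, and the sum of these terms is smaller than any power of $1/N$. Hence, for some fixed $r>0$ and all $|\lambda|\le2r$,

$$\mathbb E\,\big|\mathcal Z_\beta(\lambda)/A(\lambda)-1\big|^2=e^{\delta(\lambda)}-1\le K\beta^2/N .$$

Cauchy's formula on the circle of radius $2r$ gives the same bound for the expectation of the supremum over $|\lambda|\le r$. With probability at least $1-K\beta^2/N$, we thus have $|\mathcal Z_\beta/A-1|\le1/2$ on that disc. ∎

## 4. Proofs of Theorems 4 and 7

### 4.1. Winding numbers

We now expand (6) without averaging. Write $\log\mathcal Z_\beta=\sum_p\ell_p(\beta)\lambda^p$. Then

$$
\ell_p(\beta)=\frac{N^{-p(q-1)/2}}{p!}\sum_{\Gamma}\sum_{\text{labels}}\eta\,\Big(\prod_{v=1}^pJ_v\Big)\,I_\beta .\tag{10}
$$

Here $\Gamma$ runs over the connected pairings of the legs of $p$ vertices. The labels are a flavor for each line and a species for each leg, and $J_v$ is the corresponding coupling at $v$. The phase $\eta$ does not depend on $\beta$. Finally, $I_\beta$ is the integral over $[0,\beta)^p$ of the product of the entries of $C^\beta$ on the lines.

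**Lemma 11.** *Let $qp\le N/2$. If the $I_\beta$ in (10) are replaced by deterministic numbers of modulus at most $b$, the resulting random variable $X$ satisfies $(\mathbb E|X|^2)^{1/2}\le K^pNb$.*

*Proof.* Expand $\mathbb E|X|^2$ by Wick's rule for $J$. Each of the $(2p-1)!!$ pairings of the $2p$ vertices turns a pair $(\Gamma,\Gamma')$ into a graph on $p$ double vertices with at most two connected components. Different pairs give different graphs.

By Lemma 16, the connected graphs on $p'\le p$ double vertices have total weight at most $p'!K^{p'}N$. The graphs with at most two components therefore have total weight at most $p!K^pN^2$. Since $(2p-1)!!\le2^pp!$, the claim follows. ∎

Orient the lines, and insert (5) in $I_\beta$. This assigns an integer $w_e$ to each line $e=(e^+,e^-)$. Shifting the time of a vertex by $\beta$ changes $w$ by the gradient of an integer function on the vertices. It does not change $(-1)^{\sum w_e}$, because $q$ is even. Summing over these shifts gives

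$$
I_\beta=\beta\sum_{[w]}(-1)^{\sum w_e}I^{[w]},\qquad I^{[w]}=\int dt_2\cdots dt_p\prod_eC_e(t_{e^+}-t_{e^-}+w_e\beta).\tag{11}
$$

The sum is over classes modulo gradients, $t_1=0$, and the other times range over all of $\varepsilon\mathbb Z$. The term $I^{[0]}$ does not depend on $\beta$. Let $\|w\|$ be the minimum of $\sum_e|w_e|$ over the class.

**Lemma 12.** *For $0\le\rho\le1-1/\beta$ and $n\ge1$,*

$$\sum_{\|w\|\ge n}|I^{[w]}|\le\Big(\frac K{1-\rho}\Big)^pe^{-n\rho\beta}.$$

*Proof.* View the line $e$ as an interval of length $d_e=|t_{e^+}-t_{e^-}+w_e\beta|$. For real $u$, shift all vertices into $[u,u+\beta)$. For almost every $u$, this gives a representative of $[w]$ whose value on $e$ has modulus equal to the number of points of $u+\beta\mathbb Z$ in that interval. Integrating over $u\in[0,\beta)$ yields $\sum_ed_e\ge\beta\|w\|$.

Each line is bounded by $e^{-d_e}$. We can therefore extract $e^{-n\rho\beta}$ and keep $e^{-(1-\rho)d_e}$ on each line. Choose the representatives that vanish on a spanning tree. The sum over $w_e$ for a line outside the tree is at most $4$. The integral for a tree line is at most $3/(1-\rho)$. ∎

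### 4.2. Proof of exponential decay

Let $\beta=\lceil N^{1/3}\rceil$ and $f_p=2\ell_p(\beta)-\ell_p(2\beta)$. On the events of Theorem 3 for $\beta$ and $2\beta$,

$$F_\beta(\lambda)=F_\beta(0)+\sum_pf_p\lambda^p,\qquad |f_p|\le KN\beta\, r^{-p}.\tag{12}$$

For $|\lambda|\le r/e$, the terms with $p>\beta$ sum to at most $KN\beta e^{-\beta}$.

In $f_p$ the class $[0]$ cancels. For $p\le\beta$, Lemmas 11 and 12 therefore give

$$(\mathbb E|f_p|^2)^{1/2}\le N\beta\, b_p,\qquad b_p=\inf_{0\le\rho\le1-1/\beta}\Big(\frac{K_1}{1-\rho}\Big)^pe^{-\rho\beta},$$

with $K_1$ depending only on $q$. By Chebyshev's inequality, $|f_p|\le N^2\beta b_p$ for all $p\le\beta$, except with probability $\beta/N^2$.

Given $|\lambda|\le\lambda_0=\min(r/e,1/(2K_1))$, choose $1-\rho=\max(2K_1|\lambda|,1/\beta)$. The terms with $p\le\beta$ then sum to at most $N^2\beta e^{-\rho\beta}$. Together with (3), this proves Theorem 4. ∎

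### 4.3. The self-energy

For the rest of this section all $m_j=1$. Let $\beta$ be $\beta_0$ or $2\beta_0$, where $\beta_0=\lceil\log^2N\rceil$, and let $P=2\beta$.

Let $\Sigma_p(t)$ be the order $p$ term of the zero-temperature self-energy. This $2N\times2N$ matrix is the sum of the connected, bridgeless graphs with $p$ vertices, lines $C$, and two amputated legs at time difference $t$. It is normalized so that it would enter the exponent of (6) as $\frac12\psi\Sigma\psi$.

Let $\Sigma^\varepsilon_*=\sum_p\lambda^p\Sigma^\varepsilon_{*,p}$ solve (4) on the time lattice, where

$$\hat C(\omega)=\varepsilon\coth\big(\varepsilon(\mathsf s-i\omega)/2\big).$$

The bounds of Section 2.6 hold uniformly in $\varepsilon$ and define $\omega_*^\varepsilon\in D$ and $E_*^\varepsilon=-\operatorname{Im}\omega_*^\varepsilon$. Each Taylor coefficient of $\hat\Sigma^\varepsilon_*$ is a Riemann sum for the corresponding continuum coefficient. By dominated convergence and Hurwitz's theorem, $E_*^\varepsilon\to E_*$.

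Put $\|f\|_*=\int e^{3|t|/2}\|f(t)\|\,dt$. This norm bounds $\hat f$ on the strip $|\operatorname{Im}\omega|\le3/2$.

**Lemma 13.** *For $p\le P$, we have $\mathbb E\,\|\Sigma_p-\Sigma^\varepsilon_{*,p}\otimes1_N\|_*\le K^pN^{-1/4}$.*

*Proof.* If the two external legs sit at different vertices, these are joined by two line-disjoint paths, by Menger's theorem. The total length of the lines is then at least $2|t|$. As in Lemma 12, every time integral in $\Sigma_p(t)$ is at most $K^p\chi(t)$, where

$$\chi(t)=e^{-1.8|t|}+\varepsilon^{-1}\delta_{t,0},\qquad\|\chi\|_*\le K.$$

*The mean.* After averaging, the external legs are the ends of one chain of strands and lines. Thus $\mathbb E\Sigma_p$ is a multiple of the identity in flavor space. Closing the chain gives a connected graph, which contributes with weight $N^{-k}$. By Lemma 16, the terms with $k\ge1$ sum to at most $K^p\chi(t)/N$.

If $k=0$, then $\mathcal B$ is a tree. The chain contains only one strand, since a line between two of its strands would be a bridge. The other $q-1$ strands of that double vertex are closed by disjoint two-point graphs with $k=0$, each of which is a chain of bridgeless ones. This is the recursion (4). The terms with $k=0$ therefore sum to $\Sigma^\varepsilon_{*,p}\otimes1_N$.

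*The fluctuation.* Let $W=\Sigma_p(t)-\mathbb E\Sigma_p(t)$ and expand $\mathbb E\operatorname{tr}(WW^*)^2$. The trace joins the four factors in a ring by four extra lines. We obtain connected graphs on $2p$ double vertices.

Call a double vertex *split* if its vertices lie in different factors. Because $W$ is centered, every factor meets a split double vertex, so their number $\sigma$ is at least $2$. Let $u$ be the number of loops that contain exactly one strand of a split double vertex. Each such loop contains an extra line, so $u\le4$.

Lemma 16 gives $k\ge\sigma+1-u/2$. If $u\le3$, it follows that $k\ge2$. If $u=4$, each of these loops contains exactly one extra line, and its split strand joins the two factors adjacent to that line. Then $\sigma\ge4$, and again $k\ge2$.

There are at most $K^p$ ways to mark and orient the extra lines in a graph. Counting as in Lemma 11,

$$\mathbb E\operatorname{tr}(WW^*)^2\le K^p\chi(t)^4\,\frac{(4p-1)!!\,(2p)!}{p!^4}\sum_{k\ge2}N^{1-k}(2qp)^k\le\frac{K^p\chi(t)^4}N .$$

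Thus $\mathbb E\|W\|\le K^p\chi(t)N^{-1/4}$. Integration over $t$ finishes the proof. ∎

### 4.4. Proof of Theorem 7

Put $\Sigma=\sum_{p\le P}\lambda^p\Sigma_p$ and decrease $r$ if necessary. By Lemma 13, with probability tending to one,

$$
\|\Sigma-\Sigma_*^\varepsilon\otimes1_N\|_*\le N^{-1/8}\qquad\text{for all }|\lambda|\le r .\tag{13}
$$

In particular $\|\Sigma\|_*$ is small.

*Classes with $\|w\|=1$.* A graph with even degrees has no bridge. So every oriented line defines a nonzero class, equal to $1$ on that line and $0$ elsewhere. Two distinct lines, suitably oriented, define the same class exactly when they form a cut. Removing all lines of one class leaves a ring of bridgeless two-point graphs, and every such ring arises in this way.

The rings have the same signs and symmetry factors as in the Gaussian identity

$$\log\int d\mu_C\,e^{\psi\Sigma\psi/2}=\tfrac12\operatorname{Tr}\log(1-C\Sigma).$$

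The two directions of winding contribute equally, and each carries the sign $-1$ from (11). Hence, for $p\le P$, the part of $\ell_p(\beta)$ with $\|w\|=1$ is the coefficient of $\lambda^p$ in

$$
R(\lambda)=-\beta\int_{-\pi/\varepsilon}^{\pi/\varepsilon}\frac{d\omega}{2\pi}\,e^{-i\omega\beta}\operatorname{tr}\log\big(1-\hat C(\omega)\hat\Sigma(\omega)\big).
$$

This function is analytic and bounded by $N^K$ on $|\lambda|\le r$.

The rest of $f_p$ consists of classes with $\|w\|\ge2$ at $\beta$ and classes with $\|w\|\ge1$ at $2\beta$. We bound it by Lemmas 11 and 12 with $\rho=0.9$, followed by Chebyshev's inequality. The orders $p>P$, both in (12) and in $R$, are bounded by Cauchy's estimate. For small $\lambda_0$ and $|\lambda|\le\lambda_0$, with probability tending to one,

$$
F_\beta(\lambda)=2Ne^{-\beta}+2R(\lambda)+O(N^Ke^{-1.8\beta}).\tag{14}
$$

*Evaluation of $R$.* Integrate by parts and move the contour to $\operatorname{Im}\omega=-3/2$. The integrand is periodic, so the vertical sides cancel. Outside the interior of $D$ we have $\|\hat C\hat\Sigma\|\le1/2$ on this strip. Inside $D$, the function $\det\hat C$ has a pole of order $N$ at $-i$ and no zeros. By Rouché's theorem, $\det(\hat C^{-1}-\hat\Sigma)$ has $N$ zeros $\omega_1,\dots,\omega_N$ there. The residue theorem gives

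$$
R(\lambda)=\sum_{n=1}^Ne^{-i\omega_n\beta}-Ne^{-\beta}+O(N^Ke^{-3\beta/2}).\tag{15}
$$

The $2\times2$ matrix $(\hat C^{-1}-\hat\Sigma_*^\varepsilon)^{-1}$ is bounded on $\partial D$ and has one simple pole in $D$. By the maximum principle, its norm on $D$ is at most $K/|\omega-\omega^\varepsilon_*|$. With (13), this forces $|\omega_n-\omega^\varepsilon_*|\le KN^{-1/8}$ for every $n$.

*Conclusion.* We have $\beta N^{-1/8}\to0$, $3/4\le E_*^\varepsilon\le5/4$, and $F_\beta\ge0$ for real $\lambda$. So (14) and (15) imply

$$F_\beta=(2+o(1))\,Ne^{-\beta E^\varepsilon_*}.$$

By Lemma 6, $\Phi(\beta)$ lies between two constant multiples of $Ne^{-\beta E_*^\varepsilon}$, for both $\beta=\beta_0$ and $\beta=2\beta_0$. On the other hand,

$$\frac{\Phi(2\beta_0)}{\Phi(\beta_0)}\le e^{-\beta_0\operatorname{gap}(H')}\le\Phi(\beta_0).$$

Therefore $|\operatorname{gap}(H')-E^\varepsilon_*|\le K/\log N$. Lemma 2 and $E^\varepsilon_*\to E_*$ complete the proof. ∎

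## Appendix A. Gram bound for matrices

Because of its jump at equal times, the covariance has no Gram representation with a constant uniform in $\varepsilon$. In [20, 5] this is overcome by a chronological determinant bound. That method fixes the order of the fields, whereas Lemma 9 needs to reorder them. We decompose in frequency instead, and gain from the small $\|\cdot\|_2$ norm of the high frequencies.

**Theorem 14.** *Let $M$ be a real positive semidefinite matrix with unit diagonal. There are a Hilbert space $\mathcal F$, a unit vector $\Omega\in\mathcal F$, and matrices $\Xi^v_a=\sum_{0\le n\le K\log N}\Xi^v_{a,n}$ with the following properties. All entries of all the pieces anticommute, the bounds (9) hold, and*

$$\int d\mu_{M\otimes\mathcal C}\,Q(\psi)=\langle\Omega,Q(\Xi)\Omega\rangle\qquad\text{for every polynomial }Q.$$

The Pauli principle enters through the next lemma.

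**Lemma 15.** *Let $\theta_{\mu j}$, with $\mu\le R$ and $j\le N$, be annihilation operators of orthonormal modes, and let $|c_{\mu j}|\le1$. The operator matrices $(c_{\mu j}\theta_{\mu j})$ and $(c_{\mu j}\theta^*_{\mu j})$, and their transposes, have norm at most $\sqrt{R+N}$.*

*Proof.* The norm is convex in $c$, and phases can be absorbed in the $\theta$'s. So we may take $c_{\mu j}=1$. By particle-hole symmetry and the symmetry between rows and columns, it suffices to treat $\Theta=(\theta^*_{\mu j})$. We have

$$(\Theta^*\Theta)_{jj'}=R\,\delta_{jj'}-\sum_\mu\theta^*_{\mu j'}\theta_{\mu j}.$$

On the $n$-particle sector, the last sum acts as $\sum_{l=1}^n(0\,l)$. Here $(0\,l)$ exchanges the matrix index with the flavor of particle $l$. This operator is a Jucys–Murphy element of the symmetric group. Its eigenvalues are contents, that is, column minus row indices, of boxes of Young diagrams [21]. By Schur–Weyl duality, only diagrams with at most $N$ rows occur in $(\mathbb C^N)^{\otimes(n+1)}$. All eigenvalues are thus at least $1-N$, and $\Theta^*\Theta\le R+N-1$. ∎

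*Proof of Theorem 14.* Let $\omega$ run over the odd multiples of $\pi/\beta$ in $(-\pi/\varepsilon,\pi/\varepsilon]$, and put $\langle\omega\rangle=1+|\omega|$. Summing the geometric series in (5) gives

$$C^\beta_j(t)=\frac1\beta\sum_\omega e^{-i\omega t}\hat C_j(\omega),\qquad\hat C_j(\omega)=\varepsilon\coth\frac{\varepsilon(m_j\mathsf s-i\omega)}2 .$$

Since $|\coth(x+iy)|^2\le1+(\sinh^2x+\sin^2y)^{-1}$, we have $\|\hat C_j(\omega)\|\le K/\langle\omega\rangle$.

Write $M_{vv'}=e_v\cdot e_{v'}$ with real unit vectors $e_v$. On a fermionic Fock space with vacuum $\Omega$, let $\theta^v_{\alpha\omega aj}$ annihilate the tensor product of $e_v$ with the basis vector labelled $(\alpha,\omega,a,j)$. For $s=(\alpha,t)$, define the entries of $\Xi^v_{a,n}$ as

$$
\frac1{\sqrt\beta}\sum_{2^n\le\langle\omega\rangle<2^{n+1}}\Big[e^{i\omega t}\langle\omega\rangle^{-1/2}\,\theta^{v*}_{\alpha\omega aj}+e^{-i\omega t}\langle\omega\rangle^{1/2}\sum_b\hat C_j(\omega)_{ab}\,\theta^v_{\alpha\omega bj}\Big].
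$$

The vacuum two-point function of these operators is $M\otimes\mathcal C$ restricted to the $n$th frequency shell. It is antisymmetric, because the shell is invariant under $\omega\mapsto-\omega$ modulo $2\pi/\varepsilon$. The anticommutator of two entries is the symmetrized two-point function, so it vanishes. Different shells involve orthogonal modes. Wick's theorem in the vacuum now gives the formula for the integral.

A shell contains $R\le K\beta2^n$ pairs $(\alpha,\omega)$, and its coefficients are at most $K2^{-n/2}$. Every entry therefore has norm at most $K$, which gives the first bound in (9).

The matrix $\Xi^v_{a,n}$ is a sum of three terms. Each is a Fourier isometry applied to $K2^{-n/2}$ times a matrix as in Lemma 15. Hence

$$\|\Xi^v_{a,n}\|_2\le K2^{-n/2}\sqrt{1+R/N},$$

which gives the second bound. ∎

## Appendix B. Counting graphs

**Lemma 16.** *Consider connected graphs on $p$ labelled double vertices, as in Section 3.4.*

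1. *At most $p!\,K^p(qp)^k$ of them have cycle rank $k$.*
2. *Partition the $2p$ vertices into parts, and call a double vertex split if its vertices lie in different parts. Suppose that $\sigma\ge1$ double vertices are split, and that $u$ loops contain exactly one of their strands. Then $k\ge\sigma+1-u/2$.*
3. *If taking the double vertices apart leaves $c\ge2$ components, then $k\ge c$.*

*Proof.* (1) Orient each loop. The graph is determined by the direction in which each strand is traversed, for which there are $2^{qp}$ choices, and by the cyclic order of the strands on each loop.

Together with the order $1,\dots,q$ at each double vertex, these cyclic orders make a spanning tree of $\mathcal B$ into a two-colored plane tree with at most $qp$ edges. There are at most $K^p$ such trees. There are $p!$ ways to label their double vertices, and at most $K^p$ ways to identify their edges with strands. The remaining $k$ strands are inserted into the loops one at a time, each in one of at most $qp$ places.

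(2) The strands of the split double vertices form a subgraph of $\mathcal B$. It has $q\sigma$ edges, $\sigma$ double vertices, and at most $u+(q\sigma-u)/2$ loops. Its cycle rank is therefore at least $\sigma(q/2-1)+1-u/2$. This cannot exceed $k$, and $q\ge4$.

(3) Use the components as parts. Connectedness gives $\sigma\ge c-1$. A loop that leaves a component must return to it, so $u=0$. Now apply (2). ∎
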